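\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newcommand{\nt}{n_{\geq 3}}
\newcommand{\claim}[1]{\medbreak\noindent\textbf{Claim #1.}\ }
\newcommand{\qedclaim}{\hfill$\triangle$\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem*{repeatthm}{Theorem 1}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Leaf Bound for Graphs\\
without Necklaces and Blossoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonsma and Zickfeld proved that a non-trivial connected graph without
2-necklaces and 2-blossoms has a spanning tree with at least $(\nt+4)/3$
leaves, where $\nt$ counts the vertices of degree at least~3, and with at
least $\nt/3+2$ leaves if some vertex has degree at most~2. Their proof
uses twelve reduction rules and builds on the long case analysis of
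Griggs, Kleitman and Shastri for cubic graphs.

We give a short, self-contained proof of both bounds. It is a single
induction on graphs with half-edges, in which a parity argument and a
description of the case of equality replace almost all of the case
analysis.
\end{abstract}

\section{Introduction}

This paper is about lower bounds on the number of leaves in a spanning
tree. We give a new proof of a known extremal result, and begin by
recalling its background. All graphs are finite and simple. We write
$\delta(G)$ for the minimum degree of $G$, $\nt(G)$ for its number of
vertices of degree at least~3, and $\ell(T)$ for the number of leaves of a
tree~$T$.

A connected graph with $n$ vertices and minimum degree at least~3 has a
spanning tree with at least $n/4+2$ leaves. This is due to Linial and
Sturtevant and to Kleitman and West, see~\cite{KW}. Rings of diamonds
(copies of $K_4-e$) attain the bound. For cubic graphs without diamonds,
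Griggs, Kleitman and Shastri~\cite{GKS} raised it to $(n+4)/3$. Bonsma and
Zickfeld~\cite{BZ} discovered that a second obstruction, the blossom,
appears when larger degrees are allowed, and proved the following theorem
(see also their later article~\cite{BZ12}). The two excluded structures
are defined in Section~\ref{sec:obstructions}.

\begin{theorem}[Bonsma and Zickfeld]\label{thm:main}
If a connected graph $G$ with at least two vertices has no 2-necklace and
no 2-blossom, then some spanning tree $T$ of $G$ satisfies
\[
\ell(T)\geq \nt(G)/3+
\begin{cases}
4/3 & \text{if } \delta(G)\geq 3,\\
2   & \text{if } \delta(G)\leq 2.
\end{cases}
\]
\end{theorem}

The theorem is the basis of the $O^*(6.75^k)$ algorithm in~\cite{BZ} for
deciding whether a graph has a spanning tree with at least $k$ leaves. It
is also an ingredient of a recent approximation algorithm of Zhang and
Zhang~\cite{ZZ}. Related bounds were obtained by Bankevich~\cite{Ba} for
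triangle-free graphs, and by Karpov~\cite{Ka} for arbitrary connected
graphs.

The proof in~\cite{BZ} adds five reduction rules to the seven
of~\cite{GKS}, and grows a forest around the vertices of degree at least~4
by a case analysis. It then completes the forest with an extension lemma
that is extracted from the long case analysis of~\cite{GKS}. As is
recorded in~\cite{BZ}, the authors of both papers doubted that even the
cubic case has a shorter proof. We know of no earlier proof of
Theorem~\ref{thm:main} that avoids this machinery.

Our proof uses no result from these papers, and treats all degrees at
once. We remove a greedily grown tree, keep the edges that leave it as
half-edges of the remaining graph, and apply induction. Two observations
make this work. First, the slack in our inequality has the same parity as
the number of half-edges, so a loss of one unit can be recovered by
rounding. Second, the slack can vanish only if the half-edges come in
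pairs, and this fact can be carried through the induction.

Several ingredients are borrowed. Growing a tree by expansions while
counting dead leaves is the method of~\cite{GKS,KW}. Our weights are those
of the potential $2.5\,\ell+0.5\,\ell_d-\nt$ of~\cite{GKS}, as presented
in~\cite{BZ}, where $\ell_d$ counts dead leaves. The notion of a goober,
and the idea of replacing small subgraphs by goobers, come from the same
two papers. Karpov~\cite{Ka} also applies induction to the part of the
graph outside a partial tree, in one step of his construction. What is new
here is the induction hypothesis, Lemma~\ref{lem:slack}, and the way it is
combined with parity.

The proof occupies Section~\ref{sec:proof}, and
Section~\ref{sec:conclusions} comments on the role of the two
obstructions.

\section{The Obstructions: Necklaces and Blossoms}\label{sec:obstructions}

The following definitions are those of~\cite{BZ}; see
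Figure~\ref{fig:obstructions}~(a) and~(b).

\begin{definition}[Necklace, Blossom]\label{def:blossom}
A \emph{diamond} is a copy of $K_4-e$. A \emph{necklace} is a chain of one
or more diamonds, in which consecutive diamonds are glued by identifying a
degree~2 vertex of one with a degree~2 vertex of the next. A
\emph{blossom} consists of a 6-cycle $c_1a_1a_2c_2a_3a_4$ and a \emph{hub}
$m$ adjacent to $a_1,a_2,a_3,a_4$. A necklace or blossom has exactly two
vertices of degree~2, its \emph{ends}.
\end{definition}

\begin{definition}[2-Necklace, 2-Blossom]\label{def:clean}
Let $B$ be a necklace or blossom that is a subgraph of $H$. It is a
\emph{2-necklace} or \emph{2-blossom} of $H$ if its ends have degree~3 in
$H$, and each of its other vertices has the same degree in $H$ as in $B$.
We call $H$ \emph{clean} if it has no 2-necklace and no 2-blossom.
\end{definition}

A vertex of degree at most~2 is called a \emph{goober}. No goober lies in
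a 2-necklace or a 2-blossom.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  v/.style={circle,fill,inner sep=1.5pt},font=\small]
\begin{scope}
\foreach \s in {0,1.8}{
  \draw (\s,0) node[v]{} -- (\s+0.9,0.7) node[v]{}
     -- (\s+1.8,0) node[v]{} -- (\s+0.9,-0.7) node[v]{} -- cycle;
  \draw (\s+0.9,0.7)--(\s+0.9,-0.7);}
\draw (-0.5,0)--(0,0) (3.6,0)--(4.1,0);
\node at (1.8,-1.8){(a)};
\end{scope}
\begin{scope}[xshift=5.7cm]
\draw (0,0) node[v,label=above:$c_1$]{}
  -- (1,0.8) node[v,label=above:$a_1$]{}
  -- (2.6,0.8) node[v,label=above:$a_2$]{}
  -- (3.6,0) node[v,label=above:$c_2$]{}
  -- (2.6,-0.8) node[v,label=below:$a_3$]{}
  -- (1,-0.8) node[v,label=below:$a_4$]{} -- cycle;
\draw (1,0.8)--(2.6,-0.8) (1,-0.8)--(2.6,0.8)
      (-0.5,0)--(0,0) (3.6,0)--(4.1,0);
\node[v,label=right:$m$] at (1.8,0){};
\node at (1.8,-1.8){(b)};
\end{scope}
\begin{scope}[xshift=11.4cm]
\draw (0,0) node[v,label=above:$x$]{}
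  -- (1,0.8) node[v,label=above:$a$]{}
  -- (2.6,0.8) node[v,label=above:$v$]{}
  -- (3.6,0) node[v,label=above:$y$]{}
  -- (2.6,-0.8) node[v,label=below:$z$]{}
  -- (1,-0.8) node[v,label=below:$b$]{} -- cycle;
\draw (1,0.8)--(2.6,-0.8) (1,-0.8)--(2.6,0.8)
      (-0.5,0)--(0,0) (3.6,0)--(4.1,0);
\node[v,label=right:$u$] at (1.8,0){};
\node at (1.8,-1.8){(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A 2-necklace. (b) A 2-blossom. (c) The configuration found in
Claim~1.}\label{fig:obstructions}
\end{figure}

\section{Proof of the Main Theorem}\label{sec:proof}

Section~\ref{sec:ports} introduces graphs with half-edges, which we call
ports, and defines their slack. Section~\ref{sec:grow} computes how the
slack changes when a tree is removed. Section~\ref{sec:slack} contains the
induction, which shows that the slack of a clean graph is non-negative.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:wrapup}.

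\subsection{Graphs with Ports}\label{sec:ports}

\begin{definition}[Ported Graph]
A \emph{ported graph} is a graph $H$, possibly empty or disconnected, in
which each vertex $v$ carries an integer number $p(v)\geq0$ of
\emph{ports}, and every component carries at least one port. Ports count
towards the degree, so $d_H(v)=|N(v)|+p(v)$, where $N(v)$ is the set of
neighbors of $v$. A vertex with a port is an \emph{entry}.
\end{definition}

In a ported graph, goobers, $\nt$ and Definition~\ref{def:clean} all refer
to this degree. We write $p(X)$ for the number of ports in a vertex set
$X$, and $p(H)$ for their total number.

For $X\subseteq V(H)$, let $H\ominus X$ arise from $H$ by deleting $X$ and
giving each remaining vertex one new port for each neighbor it had in $X$.
This is again a ported graph. All remaining vertices keep their degrees,
so \emph{if $H$ is clean, then so is $H\ominus X$}.

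In a forest of rooted trees, a vertex without children is a \emph{tip}.
For such a forest $F$, with $\mathrm{ch}(v)$ denoting the number of
children of $v$, put
\[
\beta(F)=\sum_{v\in V(F)}\max\{\mathrm{ch}(v)-1,\,0\}
=(\text{number of tips})-(\text{number of trees}).
\]
The two expressions agree because $\sum_v\mathrm{ch}(v)$ counts the
vertices that are not roots.

\begin{definition}[Slack]
Let $\beta(H)$ be the maximum of $\beta(F)$ over the spanning forests $F$
of $H$ in which every tree is rooted at an entry. Such a forest is
\emph{optimal} if it attains the maximum. The \emph{slack} of $H$ is
\[
s(H)=6\beta(H)-2\nt(H)+p(H).
\]
\end{definition}

The slack is additive over components, it is zero for the empty graph, and
\begin{equation}\label{eq:parity}
s(H)\equiv p(H)\pmod 2.
\end{equation}

\subsection{Growing and Removing a Tree}\label{sec:grow}

We grow rooted trees in $H$, always starting from a one-vertex tree whose
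root is an entry. If a tip has exactly $k\geq1$ neighbors outside the
current tree, then \emph{expanding} it means adding all of them as its
children, and $k$ is the \emph{size} of the expansion. A tree obtained by
zero or more expansions is \emph{finished} if every tip has at most one
neighbor outside the tree. A tip with no such neighbor is \emph{dead}.

Any sequence of expansions can be continued to a finished tree by
expansions of size at least~2. A finished tree all of whose expansions
have size at least~2 is called \emph{greedy}. Thus every entry is the root
of a greedy tree.

\begin{lemma}[Removal Lemma]\label{lem:removal}
Let $T$ be a finished tree in $H$ with vertex set $X$, obtained by
expansions of sizes $k_1,\dots,k_j$. Suppose that $T$ contains $g$ goobers
of $H$ and has $t$ dead tips. Then $s(H)\geq s(H\ominus X)+\gamma(T)$,
where
\begin{equation}\label{eq:gain}
\gamma(T)=\sum_{i=1}^{j}(3k_i-5)+p(X)+2g+t-3.
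\end{equation}
\end{lemma}

\begin{proof}
Take $T$ together with an optimal forest of $H\ominus X$. Each root that
is not an entry of $H$ has a neighbor in $X$; make it a child of such a
neighbor. No vertex loses a child, so
$\beta(H)\geq\beta(H\ominus X)+\beta(T)$. If $e$ edges leave $X$, then
$p(H\ominus X)=p(H)-p(X)+e$, and hence
\[
s(H)-s(H\ominus X)\geq 6\beta(T)-2(|X|-g)+p(X)-e.
\]
Expanded vertices have no neighbors outside $X$, and $T$ has $\beta(T)+1$
tips, so $e=\beta(T)+1-t$. Substituting this, $\beta(T)=\sum(k_i-1)$ and
$|X|=1+\sum k_i$ turns the right-hand side into~\eqref{eq:gain}.
\end{proof}

We call $\gamma(T)$ the \emph{gain} of $T$. An expansion of size~1
contributes $-2$ to it, one of size~2 contributes $1$, and a larger one
contributes at least~$4$. The root ensures that $p(X)\geq1$.

\subsection{Bounding the Slack}\label{sec:slack}

A ported graph is \emph{paired} if every entry has exactly two ports and
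degree at least~3.

\begin{lemma}[Slack Lemma]\label{lem:slack}
Every clean ported graph $H$ satisfies $s(H)\geq0$. If $s(H)=0$, then $H$
is paired.
\end{lemma}

\begin{proof}
Let $H$ be a counterexample with as few vertices as possible. Then $H$ is
non-empty and $s(H)\leq0$. By additivity, $H$ is connected. If $T$ is a
finished tree with vertex set $X$, then the lemma holds for $H\ominus X$.
So Lemma~\ref{lem:removal} shows that
\begin{equation}\label{eq:min}
\gamma(T)\leq0,\quad\text{and if $\gamma(T)=0$, then $H\ominus X$ is
paired.}
\end{equation}
This has two consequences.
\begin{itemize}
\item[(A)] Every entry has at most two neighbors.
\item[(B)] Suppose a tree with vertex set $X$ is grown by two expansions
of size at least~2. Then both have size exactly~2, $p(X)=1$, $X$ contains
no goober, each of the three tips has exactly one neighbor outside $X$,
and $H\ominus X$ is paired.
\end{itemize}
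Indeed, a greedy tree whose root has three or more neighbors has gain at
least $4+1-3>0$, which proves (A). For (B), continue the tree to a greedy
tree. Its gain is at least $1+1+1-3=0$, and by~\eqref{eq:min} equality
holds. So there is no larger or further expansion, no second port, no
goober and no dead tip, and $H\ominus X$ is paired.

A \emph{single entry} is a vertex of degree at least~3 with exactly one
port. By (A), a single entry of $H$ has exactly two neighbors. The first
two claims show that single entries do not exist.

\claim{1} \emph{Every single entry $x$ lies in a triangle $xab$ in which
$a$ and $b$ have degree~3 and no ports.}\smallskip

Let $a,b$ be the neighbors of $x$. Suppose first that one of them, say
$a$, has at least two neighbors outside $\{x,a,b\}$. We will find the
2-blossom of Figure~\ref{fig:obstructions}~(c).

Start at $x$, expand $x$ and $a$, and apply (B). Let $u,v$ be the children
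of $a$, and let $X=\{x,a,b,u,v\}$. Each of $b,u,v$ has degree at least~3,
no port, and exactly one neighbor outside $X$, so it has at least two
neighbors in $X$. Exactly three edges leave $X$. Since $H\ominus X$ is
paired, they do not all go to the same vertex, so some $y\notin X$
receives exactly one of them. In $H\ominus X$ the vertex $y$ has two ports
and degree at least~3, so it is a single entry of $H$. Its two neighbors
are some $w\in\{b,u,v\}$ and some $z\notin X$.

Now grow a second tree in $H$: start at $y$, and expand $y$ and $w$. The
children of $w$ are its neighbors in $X$, so (B) applies again. Let $Y$ be
the set of the five vertices of this tree. Since $p(Y)=1$, we have
$x\notin Y$. Hence $w\neq b$, and by symmetry we may assume $w=v$. The
remaining edges are now forced.
\begin{itemize}
\item The vertex $a$ is a tip of the second tree, so $x$ is its only
neighbor outside $Y$. Thus $u\in Y$, that is, $Y=\{y,z,v,a,u\}$. Since
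$b\notin Y$, neither $a$ nor $v$ is adjacent to $b$.
\item As $b$ has at least two neighbors in $X$, it is adjacent to $u$. So
$b$ is the only neighbor of the tip $u$ outside $Y$. The neighbor of $u$
outside $X$ therefore lies in $Y$. It is not $y$, so it is $z$.
\item The vertex $z\in Y$ has no port in $H$, but it is an entry of the
paired graph $H\ominus X$. So it has exactly two neighbors in $X$. The
edge leaving $X$ at $v$ goes to $y$, so these neighbors are $u$ and $b$.
In particular, $b$ is the only neighbor of the tip $z$ outside $Y$.
\end{itemize}
We have determined all edges at the seven vertices of $X\cup Y$. They form
a blossom with 6-cycle $xavyzb$ and hub $u$. The ends $x$ and $y$ have one
port each, and the other five vertices have none. This is a 2-blossom, a
contradiction.

Hence expanding $x$ alone gives a finished tree. Its gain is
$p(a)+p(b)+2g+t-1$, so~\eqref{eq:min} yields $g=0$ and
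$p(a)+p(b)+t\leq1$. Say $p(b)=0$. As $b$ is not a goober, it is adjacent
to $a$ and has exactly one neighbor outside $\{x,a,b\}$. If $a$ had a
port, then $t=0$, so $a$ would have three neighbors, contrary to (A). Thus
$p(a)=0$, and $a$ too has degree exactly~3.\qedclaim

\claim{2} \emph{There is no single entry.}\smallskip

Otherwise let $X=\{x,a,b\}$ be a triangle as in Claim~1, and let $a'$ and
$b'$ be the neighbors of $a$ and $b$ outside $X$. Expanding $x$ gives a
finished tree of gain $-1$, so
\begin{equation}\label{eq:triangle}
s(H)\geq s(H\ominus X)-1.
\end{equation}

\noindent\textbf{Case 1.} $a'\neq b'$.\smallskip

If $p(H)=1$, then $H\ominus X$ has exactly two ports, and they lie at
different vertices. It is not paired, so its slack is positive by
minimality, and at least~2 by~\eqref{eq:parity}. Now~\eqref{eq:triangle}
gives $s(H)\geq1$, a contradiction.

If $p(H)\geq2$, let $H'$ arise from $H$ by replacing $X$ with one vertex
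$w$ that is adjacent to $a'$ and $b'$ and has no port. Then $H'$ is
connected and still has a port. It is clean, because $w$ is a goober and
all other degrees are unchanged. So $s(H')\geq0$. In an optimal forest of
$H'$ the vertex $w$ is not a root; say its parent is $a'$. Replace $w$ by
$a$, with children $x$ and $b$. If $b'$ was a child of $w$, make it a
child of $b$. This shows $\beta(H)\geq\beta(H')+1$. Since
$\nt(H)=\nt(H')+3$ and $p(H)=p(H')+1$, we get
$s(H)\geq s(H')+6-6+1\geq1$, again a contradiction.\medskip

\noindent\textbf{Case 2.} $a'=b'=:c$.\smallskip

Now $x,a,b,c$ form a diamond with ends $x$ and $c$. As $H$ is clean,
$d_H(c)\neq3$. Let $H'$ arise from $H\ominus X$ by discarding one of the
two new ports at $c$. This changes neither the set of entries nor the set
of goobers, so~\eqref{eq:triangle} gives
\[
s(H')=s(H\ominus X)-1\leq s(H)\leq0.
\]
If $H'$ were paired, then in $H$ the vertex $c$ would have one port and
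degree at least~4, contrary to (A). By minimality, therefore, $H'$ has a
2-necklace or 2-blossom $B$. It must contain $c$, the only vertex whose
degree has changed. Since $c$ has a port in $H'$, it is an end of $B$.
Thus $d_H(c)=4$, and the neighbors of $c$ in $H$ are $a$, $b$ and two
vertices of $B$.

If $B$ is a necklace, then adding the diamond to it gives a 2-necklace of
$H$. So $B$ is a blossom. Label it as in Definition~\ref{def:blossom},
with $c_1=c$. If $c_2$ had a port, it would be a single entry of $H$ that
lies in no triangle, contrary to Claim~1. So $c_2$ has a third neighbor
$y$, which lies outside $X\cup V(B)$ because all edges at the other
vertices of this set are accounted for. Grow a tree in $H$ as follows.
\[
\begin{array}{l|cccccc}
\text{expanded vertex} & x & a & c_1 & a_1 & a_2 & c_2\\ \hline
\text{children} & a,b & c_1 & a_1,a_4 & m,a_2 & c_2 & a_3,y\\
\text{contribution to the gain} & 1 & -2 & 1 & 1 & -2 & 1
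\end{array}
\]
The tips $b,a_4,m,a_3$ are dead. Finishing the tree by expansions of size
at least~2 gives a gain of at least $0+1+4-3>0$, which
contradicts~\eqref{eq:min}.\qedclaim

\claim{3} \emph{$H$ is paired.}\smallskip

If not, then by Claim~2 some entry $x$ is a goober or has at least three
ports. A greedy tree rooted at $x$, with vertex set $X$, then has
$p(X)+2g\geq3$. By \eqref{eq:gain} and~\eqref{eq:min}, it has gain~0, no
expansion and no dead tip. So $X=\{x\}$, the vertex $x$ has a neighbor
$y$, and $H\ominus\{x\}$ is paired. But then $y$ is a single entry of $H$,
contrary to Claim~2.\qedclaim\medskip

By Claim~3, a greedy tree rooted at any entry has gain at least $2-3=-1$.
So Lemma~\ref{lem:removal} and minimality give $s(H)\geq-1$. Claim~3 also
shows that $p(H)$ is even, so $s(H)\geq0$ by~\eqref{eq:parity}. As $H$ is
paired, it is not a counterexample.
\end{proof}

\subsection{Deducing the Main Result}\label{sec:wrapup}

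It remains to return to graphs without ports. Here is the statement once
more.

\begin{repeatthm}
A clean connected graph $G$ with at least two vertices has a spanning tree
with at least $\nt(G)/3+4/3$ leaves if $\delta(G)\geq3$, and with at least
$\nt(G)/3+2$ leaves if $\delta(G)\leq2$.
\end{repeatthm}

\begin{proof}
Suppose $\delta(G)\leq2$, and let $w$ be a vertex of degree 1 or~2. Let
$H$ be $G-w$ with one port at each neighbor of $w$. Degrees are preserved,
so $H$ is a clean ported graph with $\nt(H)=\nt(G)$. It is not paired, so
$s(H)\geq1$ by Lemma~\ref{lem:slack}. As $p(H)\leq2$, this gives
$6\beta(H)\geq2\nt(G)-1$, and by parity $\beta(H)\geq\nt(G)/3$. Take an
optimal forest of $H$, say with $r$ trees, and join $w$ to their roots. In
the resulting spanning tree of $G$ all $\beta(H)+r$ tips of the forest are
leaves, and if $r=1$, then $w$ is a leaf too. So there are at least
$\beta(H)+2\geq\nt(G)/3+2$ leaves.

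Now suppose $\delta(G)\geq3$. Let $H$ be $G$ with one port at an arbitrary
vertex $x$. A greedy tree rooted at $x$, with vertex set $X$, has gain at
least $4+1-3=2$. The graph $H\ominus X$ is clean, since its vertices have
the same degrees as in $G$. Lemmas~\ref{lem:removal} and~\ref{lem:slack}
give $s(H)\geq2$, that is, $6\beta(H)\geq2\nt(G)+1$. By parity,
$\beta(H)\geq(\nt(G)+1)/3$. An optimal forest of $H$ is a spanning tree of
$G$ rooted at $x$, and its $\beta(H)+1\geq\nt(G)/3+4/3$ tips are leaves.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The proof indicates why these two structures are the ones to exclude. A
diamond or a blossom with one port at each end has slack~0 without being
paired, so it violates the equality statement of Lemma~\ref{lem:slack}.
Each structure arises at one point of the induction. The blossom is forced
by two overlapping trees of gain~0 in Claim~1, and the necklace is
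assembled one diamond at a time in Case~2 of Claim~2.

A blossom has a vertex of degree~4, so every cubic graph without diamonds
is clean. We have therefore also obtained a short proof of the $(n+4)/3$
bound of Griggs, Kleitman and Shastri.

\end{document}
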